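\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Bump--Hoffstein duality for cusp forms]{Bump--Hoffstein duality for cusp forms on coverings of the general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
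\subjclass[2020]{Primary 11F70; Secondary 11F30, 22E50}
\keywords{Covering groups, Rankin--Selberg convolutions, Eisenstein series, Speh representations, Bump--Hoffstein conjecture}

\begin{abstract}
Bump and Hoffstein predicted that convolutions with metaplectic theta functions are Whittaker coefficients of Eisenstein series. We show that this is not special to theta functions. On the Savin coverings over a number field, the Rankin--Selberg convolution of any two genuine cusp forms is a normalized Whittaker coefficient of an Eisenstein series. Conversely, the normalized Whittaker coefficient of an Eisenstein series induced from two cusp forms is a Rankin--Selberg convolution. Both statements come from a duality between Speh representations of complementary lengths.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways of attaching a Dirichlet series to a pair of cusp forms on general linear groups. One may convolve their Whittaker coefficients, following Rankin and Selberg. Or one may take the Whittaker coefficient of the Eisenstein series which they induce, following Langlands and Shahidi. For linear groups both methods lead to the same $L$-function. On an $n$-fold covering, Whittaker models are not unique. Neither series is then an Euler product in general, and their coefficients are not given by the Hecke eigenvalues.

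Bump and Hoffstein \cite{BH1,BH2} found that the two series should nevertheless be related when one of the forms is a theta function. Let $\theta_k$ be the theta function of \cite{KP} on the $n$-fold covering of $\GL_k$. Their global conjecture is the following.
\begin{itemize}
\item For $0\le k<n$, the convolution of a genuine automorphic form $f$ with $\overline{\theta_{n-k}}$ is a normalized Whittaker coefficient of the Eisenstein series induced from $\theta_k$ and $f$.
\end{itemize}
For $k=0$ this says that the convolution with $\overline{\theta_n}$ is an $L$-function, which is a local statement. It was proved for Kazhdan--Patterson coverings by Bump--Friedberg \cite{BF} and Ginzburg \cite{Gi1}. Gao \cite{Ga1} formulated it for Brylinski--Deligne coverings and asked for the widest framework in which such identities hold. For $k>0$ the conjecture is global in nature; see Suzuki \cite{Su1,Su2} and Banks--Bump--Lieman \cite{BBL} for partial results.

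Suzuki \cite{Su3} proposed to replace $\theta_n$ by a residual representation built from a cusp form. The resulting unramified integral was computed by Ginzburg \cite{Gi2}, using results of Cai \cite{Cai} and Kaplan \cite{Ka}. The existence of the residue is left as a hypothesis in \cite{Gi2}, and these works also concern the Eulerian case $k=0$. On the Eisenstein side, Brubaker and Friedberg \cite{BrF} expressed the Whittaker coefficient for general inducing data through exponential sums.

In this paper we prove the identity for every $k$, with the theta functions replaced by representations built from an arbitrary cusp form. We use the special Savin coverings, which are singled out in \cite{Ga1} for their good behaviour. To a genuine cuspidal representation $\sigma$ of the covering of $\GL_r$ we attach Speh representations $\Sigma_k$ of the coverings of $\GL_{rk}$, with $\Sigma_1=\sigma$. They are generic exactly for $k\le\ell$, where $\ell\ge1$ depends on $\sigma$. One has $\ell=n$ if $\sigma$ has a cuspidal Shimura lift, but we do not assume that any lift exists. The main result, Theorem \ref{T:main}, says:
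\begin{itemize}
\item For $0\le k<\ell$ there is a conjugate-linear bijection $A\mapsto A^*$ between the systems of Whittaker coefficients of $\Sigma_k$ and of $\Sigma_{\ell-k}$, taken away from the bad places. For every genuine Hecke eigenform $f$, of any rank, the convolution of $f$ with $\overline{A^*}$ equals the normalized Whittaker coefficient of the Eisenstein series induced from $A$ and $f$.
\end{itemize}
The case $k=\ell-1$ shows that every convolution of two cusp forms is an Eisenstein coefficient. The case $k=1$ shows that every Eisenstein coefficient attached to two cusp forms is a convolution. The theta functions correspond to $r=1$.

In \S2 we recall the coverings and their spherical representations. In \S3 we prove the unramified identities that we need. In \S4 we construct the $\Sigma_k$ and show that $\Sigma_\ell$ has unique local Whittaker models almost everywhere. In \S5 we prove the duality. The idea is that the convolution of $\Sigma_j$ with $\sigma$ has a pole, whose residue is a Whittaker coefficient of $\Sigma_{j-1}$. If the theorem is known for $\Sigma_j$, the same pole belongs to an Eisenstein series whose residue is $\Sigma_{\ell-j+1}$. The last section contains some remarks.

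\section{Covering groups of $\GL_r$}

\subsection{The Savin coverings}
Fix $\tilde n\ge3$ and put $n=\tilde n/\gcd(\tilde n,2)$; this is the $n_\alpha$ of \cite{Ga1}. Let $F$ be a number field containing $\mu_{2\tilde n}$, and let $\psi$ be a nontrivial character of $\A/F$. We write $G_m$ for the $\tilde n$-fold Brylinski--Deligne covering of $\GL_m$, local or adelic, with bilinear form $B_Q(e_i,e_j)=-2\delta_{ij}$. It splits over $\GL_m(F)$, over unipotent subgroups, and at the archimedean places, which are all complex.

The blocks of a Levi subgroup commute and are again Savin coverings, so parabolic induction from tensor products is defined as usual; see \cite{Ga1,Ka}. The commutator of a scalar $\lambda$ with $x$ is $(\lambda,\det x)_{\tilde n}^{\pm2}$. All representations are genuine.

Let $U_m$ be the upper unipotent group, with its standard character $\psi$. Let $\delta_m$ be the modular character of the upper Borel subgroup, and put $\nu=|\det|$. For $g\in G_R$, $h\in G_a$ and an $a\times R$ matrix $u$, put
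\[
[g,u,h]=\diag(g,1)\begin{pmatrix}1&0\\u&1\end{pmatrix}\diag(1,h),\qquad\text{a lift of }\begin{pmatrix}g&0\\u&h\end{pmatrix}.
\]
These elements form the \emph{lower} parabolic subgroup of type $(R,a)$. Induction, Jacquet modules and constant terms are normalized. Automorphic forms are taken to be smooth, and $[H]=H(F)\backslash H(\A)$.

\subsection{Spherical representations}\label{S:sph}
Consider a finite place, prime to $2\tilde n$, at which $\psi$ is unramified. Let $O,\varpi,q$ have the usual meaning, and lift $K_m=\GL_m(O)$ to $G_m$. The standard section gives a homomorphism $y\mapsto\varpi^y$ from $\Z^m$ to $G_m$.

The genuine Iwahori--Hecke algebra is isomorphic to that of the linear group $\GL_m$, compatibly with the Bernstein presentation and the involution \cite{Sa,Mc,GG}. In particular the spherical Hecke algebra is $\C[z_1^{\pm1},\dots,z_m^{\pm1}]^{S_m}$, where $z_i$ corresponds to $\varpi^{ne_i}$. A principal series in Langlands order is generated by its spherical vector.

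A \emph{segment} of length $L$ is a set $\Delta=\{z,zq^{-1},\dots,zq^{1-L}\}$, and its centre is $zq^{(1-L)/2}$. The spherical representation with Satake parameter $\Delta$ is the theta representation $\theta(\Delta)$. Its Jacquet module for an upper maximal parabolic is $\theta(\Delta')\otimes\theta(\Delta'')$, where $\Delta'$ consists of the entries of largest absolute value. Its space of Whittaker functionals has dimension $\binom nL$ \cite[\S3]{Ga1}. The Hecke algebra isomorphism gives the following facts.
\begin{enumerate}
\item[(a)] An irreducible spherical representation is a subquotient of $\theta(\Delta_1)\times\dots\times\theta(\Delta_\rho)$ for every decomposition of its parameter into segments. It equals this product when the segments are pairwise unlinked \cite{Ze}.
\item[(b)] If it is unitary, the centres of these unlinked segments have absolute value between $q^{-1/2}$ and $q^{1/2}$ \cite{BM,Ta}.
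\end{enumerate}
We also use the theory of derivatives \cite{BZ}, which holds for these coverings \cite{KP,GWZ}. The Leibniz rule gives:
\begin{enumerate}
\item[(c)] If $\Delta_i$ has length $L_i$, the highest derivative of $\theta(\Delta_1)\times\dots\times\theta(\Delta_\rho)$ has order $\sum_i\min(L_i,n)$. It is a multiple of the product of the $\theta(\Delta_i^-)$, where $\Delta_i^-$ is obtained by deleting the $\min(L_i,n)$ smallest entries. In particular the product is generic if and only if all $L_i\le n$.
\end{enumerate}

\section{Unramified identities}

In this section $F$ denotes a completion as in \S\ref{S:sph}.

\subsection{Whittaker functions}
Let $\cW_m$ be the space of genuine functions on $G_m$ with $W(uxk)=\psi(u)W(x)$ for $u\in U_m$ and $k\in K_m$. Such a function is determined by its coefficients
\[
a_W(y)=\delta_m^{-1/2}(\varpi^y)W(\varpi^y),\qquad y_1\ge\dots\ge y_m .
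\]
We call $|y|=\sum y_i$ the degree of $y$. Let $\one_y$ have coefficient $1$ at $y$ and $0$ elsewhere. These functions are orthonormal for $\ip{W}{W'}=\int_{U_m\backslash \GL_m}W\overline{W'}$.

We say that $W$ is \emph{finite} if it has finitely many nonzero coefficients, and \emph{graded finite} if it has finitely many below each degree. The Hecke algebra acts by right convolution, and the adjoint of $T(z)$ is $\overline T(z^{-1})$. Symmetric power series in the $z_i^{-1}$ act on graded finite functions.

For any $c\ge1$, let $W^{[c]}\in\cW_c$ have the same coefficient as $W$ at each partition of length at most $\min(m,c)$, and no other nonzero coefficients.

Let $c=R+a$. For graded finite $C\in\cW_c$ put
\[
\cC C(g,h)=\nu(g)^{-a/2}\nu(h)^{-R/2}\int C([g,u,h])\,du .
\]
This is the normalized constant term along the lower parabolic. Hence it commutes with the Hecke algebra of $G_c$, which acts on functions of $(g,h)$ through that of $G_R\times G_a$. For $A\in\cW_R$ and $B\in\cW_a$, let $\phi([g,u,h]k)=\nu(g)^{-a/2}\nu(h)^{R/2}A(g)B(h)$, and define the Jacquet integral
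\[
(A\boxplus B)(x)=\int\phi(ux)\psi^{-1}(u)\,du
\]
over the upper unipotent radical of type $(R,a)$. If it converges absolutely and $C$ is finite, unfolding gives
\begin{equation}\label{F:adj}
\ip{C}{A\boxplus B}=\ip{\cC C}{A\otimes B}.
\end{equation}

\begin{lm}\label{L:C}
\begin{enumerate}
\item[(i)] If $C$ is finite, then on the set where $\cC C(\varpi^x,\varpi^y)\ne0$ the numbers $x_1$ and $-y_a$ are bounded above, and $|x|+|y|$ is bounded.
\item[(ii)] Let $R=1$ and let $C$ be graded finite. If $\cC C(\varpi^j,\cdot)=0$ for all $j>e$, then $a_C(y)=0$ for $y_1>e$.
\item[(iii)] For a partition $y$, the function $\Phi_y(g)=\delta_a^{-1/2}(\varpi^y)\,\cC W^{[R+a]}(g,\varpi^y)$ is the same for all $a\ge\operatorname{length}(y)$. If $y$ is not a partition, then $\cC W^{[R+a]}(\cdot,\varpi^y)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose $[\varpi^x,u,\varpi^y]$ lies over $U_c\varpi^pK_c$. The determinant gives $|p|=|x|+|y|$, and the last row gives $y_a\ge p_c$. The minors of the last $a$ rows bound $u$, so the integral defining $\cC$ has compact support. The minors of the last $c-1$ rows give $x_1\le p_1$. This proves (i).

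When $R=1$, the equality $x_1=p_1$ holds exactly when $\varpi^{-y}u$ is integral. Choose $p$ in the support of $C$ with $p_1$ maximal in its degree. Then $\cC C(\varpi^p)$ is a positive multiple of $C(\varpi^p)$, which proves (ii).

Finally, $W^{[c]}$ vanishes unless the last row is integral. This forces $y_a\ge0$. If $y_a=0$, the last row of $u$ is integral and can be absorbed into $K_c$. This proves (iii).
\end{proof}

\begin{lm}\label{L:deg}
If $W\in\cW_m$ is a Hecke eigenfunction, then $\sum_{j\ge0}a_W(j,0,\dots,0)X^j$ is a rational function of degree at most $-m$.
\end{lm}

\begin{proof}
Let $D=\sum_{j\ge0}\one_{(j,0,\dots,0)}$. If $D([t,u,h])\ne0$ for some $t$, then $[1,u,h]=u'\diag(b,1,\dots,1)k$ with $u'\in U_m$ and $k\in K_m$. The first row of the left side is integral, so $b$ and $u'_{12}$ are integral. Hence $|t|^{-(m-1)/2}D([t,u,h])$ is unchanged by $t\mapsto t\varpi^n$ when $t$ is integral.

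It follows that $(1-z_1^{-1})\cC D$ vanishes at $t=\varpi^j$ for $j\ge n$. By Lemma \ref{L:C}(ii), $\prod_i(1-z_i^{-1})D$ is supported on $y_1\le n-1$, and therefore in degrees at most $(n-1)m$. Pair it with $W$, one degree at a time. If $z$ is the parameter of $W$, we find that $\prod_i(1-z_iX^n)$ times our series is a polynomial of degree at most $(n-1)m$.
\end{proof}

\subsection{Test vectors}
Let $\Pi$ be a smooth representation of $G_m$ with a Whittaker functional $\lambda$, and put $W_\xi(x)=\lambda(x\xi)$. For $R<m$ and $b=m-R$, define
\[
\cJ_R\xi(g)=\cJ_R^\lambda\xi(g)=\nu(g)^{-b/2}\int W_\xi([g,u,1])\,du,
\]
where $u$ runs over the $b\times R$ matrices with last row zero. We recall two standard facts, valid at every finite place \cite[\S2.6]{JPSS}, \cite{BZ}.
\begin{enumerate}
\item[(J1)] The integrand vanishes for $u$ outside a compact set which depends only on $\xi$. For a spherical vector $\xi_0$ at a place as in \S\ref{S:sph}, $\cJ_R\xi_0=W_{\xi_0}^{[R]}$.
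\item[(J2)] As a module for the mirabolic subgroup $P$, the space $\Pi$ contains $\operatorname{ind}_{U_m}^P\Pi_{U_m,\psi}$. Thus, given $\xi'\in\Pi$ and a small congruence subgroup $K'\subset G_R$, there is $\xi$ such that for every $\lambda$ the function $\cJ_R^\lambda\xi$ is supported over $U_RK'$ and equals $\lambda(\xi')$ on $K'$.
\end{enumerate}
For a row vector $u\in F^R$, let $x(u)=[1,\tilde u,1]$, where $\tilde u$ has last row $u$ and other rows zero.

\begin{lm}\label{L:vec}
Let $\xi_0\in\Pi$ be spherical and $W=W_{\xi_0}$. For each partition $y$ there is a $K_R$-fixed vector $\xi_y$ with $\Phi_y=\cJ_R\xi_y$. It is a finite sum of vectors
\begin{equation}\label{F:shape}
\int_\Lambda\psi(uz)\,x(u)\eta\,du,
\end{equation}
where $\eta\in\Pi$, $\Lambda\supset O^R$ is a lattice, and $z$ is an integral column vector. If $y$ has length at most $b$, then
\begin{equation}\label{F:short}
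\xi_y=\nu(\varpi^y)^{-R/2}\delta_b^{-1/2}(\varpi^y)\int_{O^R}x(u)\diag(1,\varpi^y)\xi_0\,du .
\end{equation}
If $y$ has length greater than $b$, every character $\psi(uz)$ that occurs is nontrivial on its lattice $\Lambda$.
\end{lm}

\begin{proof}
Formula \eqref{F:short} is the definition of $\Phi_y$ with $a=b$. Suppose that $y$ has length $a>b$, and let $c=R+a$. For $x\in G_m$ and $u_0\in U_{c-m}$ we have
\[
W^{[c]}\begin{pmatrix}x&Z\\0&u_0\end{pmatrix}=\psi(u_0)\psi(Z_{m1})\nu(x)^{(c-m)/2}W(x)
\]
if the last row of $x$ is integral. The function vanishes off the $K_c$-translates of these elements.

Split the $a\times R$ variable of integration into its first $b-1$ rows $u'$, its $b$-th row $u$, and its remaining rows $u''$. Then
\[
[g,(u';u;u''),\varpi^y]=\diag\big([g,(u';0),1]\,x(u),1\big)\,p,\qquad p=[1,(0;0;u''),\varpi^y].
\]
Only those $u''$ contribute for which $pk=\left(\begin{smallmatrix}x&Z\\0&u_0\end{smallmatrix}\right)$ with some $k\in K_c$. They form a compact set, and the first $m$ rows of $pk$ are integral.

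Let $x_1$ consist of the first $R$ rows of $x$, and let $z$ consist of the first $R$ entries of the first column of $Z$. The condition on the $m$-th row says that $u$ lies in $\Lambda=\{u:ux_1\in O^m\}\supset O^R$. Up to a factor depending only on $u''$, the integrand is then
\[
\nu(g)^{(c-m)/2}\,\psi(uz)\,W([g,(u';0),1]\,x(u)\,x).
\]
Integrating over $u$ and $u''$ and averaging over $K_R$ gives $\xi_y$, in the form \eqref{F:shape}.

Let $u^\circ$ be the first row of $u''$. Since $y_{b+1}\ge1$, the vector $(u^\circ,0)k$ is congruent modulo $\varpi$ to row $m+1$ of $pk$, which is $(0,\dots,0,1,*)$. Thus $u^\circ x_1\equiv0$ and $u^\circ z\equiv1$ modulo $\varpi$. So $\Lambda$ contains $\varpi^{-1}Ou^\circ$, on which $\psi(uz)$ is nontrivial.
\end{proof}

\subsection{The distinguished case}
Let $\Theta$ be an irreducible spherical representation of $G_M$, where $M=n\rho$. Assume that its parameter is a union of $\rho$ segments of length $n$, with centres $\tau_1,\dots,\tau_\rho$. By \S\ref{S:sph} it has at most one Whittaker functional up to scalars. Assume that there is one for which $W=W_{\xi_0}$ satisfies $W(1)=1$. Put
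\[
P(X)=\prod_{j=1}^\rho\big(1-q^{(n-1)/2}\tau_jX\big),\qquad \cP=\prod_iP(z_i^{-1}).
\]
On a Levi subgroup with two blocks we write $\cP=\cP_1\cP_2$.

For $c<M$ the next result is the local identity of Bump--Hoffstein and Suzuki; compare \cite{Gi1,Gi2}. We need it for all $c$ and for parameters that are not in general position, so we give a direct proof.

\begin{prop}\label{P:loc}
For every $c\ge1$ one has $\cP\,W^{[c]}=\one_0$.
\end{prop}

\begin{proof}
Let $Y$ be the group of all $[1,u,h]$ with $R=1$, $h\in U_{M-1}$, and the last entry of $u$ zero. Let $J=\Theta_{Y,\psi}$, with $t\in G_1$ acting by $|t|^{(M-3)/2}\diag(t,1)$. Let $w\in K_M$ be the cyclic permutation which conjugates $\diag(t,h)$ to $\diag(h,t)$. The functions
\[
\kappa^+_\xi(t)=\cJ_1\xi(t),\qquad \kappa^-_\xi(t)=|t|^{(M-3)/2}W_\xi(w\diag(t,1))
\]
depend only on the image of $\xi$ in $J$, and are $G_1$-equivariant. For $O^\times$-fixed $\xi$ put $K^\pm_\xi=\sum_j\kappa^\pm_\xi(\varpi^j)X^j$, a Laurent series in $X^{\pm1}$. The central element $T=\varpi^n$ of $G_1$ acts on these series by $X^{-n}$.

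\emph{Step 1: rationality.} By (J1), $\kappa_\xi^+(t)=|t|^{-(M-1)/2}W_{\xi'}(\diag(t,1))$ for some $\xi'$. Its germ at $0$ depends only on the image of $\xi'$ in the upper Jacquet module of type $(1,M-1)$. By \S\ref{S:sph} and the geometric lemma, $\prod_j(T-q^{(n-1)/2}\tau_j)$ kills that module. Hence $P(X^n)K^+_\xi$ is a Laurent polynomial.

The group $x(F)$ acts on $J$, and $wx(F)Yw^{-1}=U_M$. Let $J'$ be the kernel of $J\to J_{x(F)}$. By uniqueness of the Whittaker functional, $\kappa^-$ identifies $J'$ with the genuine functions in $C_c^\infty(G_1)$. The quotient $J/J'$ is a quotient of a Jacquet module, so it is killed by a nonzero polynomial in $T$. Hence $K^-_\xi$ is rational too.

\emph{Step 2: there is $\gamma\in\C(X)$ with $K_\xi^+=\gamma K^-_\xi$ for all $\xi$.} By uniqueness again, a scalar matrix $\zeta$ multiplies the Whittaker functional by a constant. This constant is $1$ for $\zeta\in O^\times$, since $W(1)\neq0$. So $\zeta$ multiplies both $\kappa_\xi^+(t)$ and $\kappa_\xi^-(t)$ by the same constant times the commutator of $t$ and $\zeta$.

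Decompose $J^{O^\times}$ under the scalars in $O^\times$. The character $(\cdot,\varpi)^2_{\tilde n}$ of $O^\times$ has order $n$. Thus $K^\pm$ vanish except on $n$ eigenspaces $J_i$, and on $J_i$ only exponents $j\equiv i\bmod n$ occur. By Step 1, $J_i$ has rank one over $\C[T^{\pm1}]$ and $K^-$ is nonzero on it. Therefore $K^+=\gamma_iK^-$ on $J_i$.

The element $\diag(1,\varpi,\dots,\varpi)$ is a scalar times $\diag(\varpi^{-1},1)$, and it commutes with $G_1$. It permutes the $J_i$ cyclically and multiplies $K^+$ and $K^-$ by the same monomial. So the $\gamma_i$ coincide.

\emph{Step 3: conclusion.} We have $\deg K^+_{\xi_0}\le-M$ by Lemma \ref{L:deg}, and $K^-_{\xi_0}=1+O(X^{-1})$. Hence $\deg\gamma\le-M$.

If $\xi$ has the form \eqref{F:shape} with $R=1$, then
\[
\kappa^-_\xi(t)=\kappa^-_\eta(t)\int_\Lambda\psi\big(u(z+t^{-1})\big)\,du,
\]
which vanishes unless $t^{-1}$ is integral. So $\deg K^-_{\xi_y}\le0$, and the Laurent polynomial $P(X^n)K^+_{\xi_y}$ has degree at most $0$. By Lemmas \ref{L:C}(iii) and \ref{L:vec}, it follows that $\cC(\cP W^{[c]})(\varpi^j,\cdot)=0$ for $j>0$. By Lemma \ref{L:C}(ii), $\cP W^{[c]}$ is supported on $y_1\le0$. It is also supported on $|y|\ge0$, and hence at $y=0$, where its value is $1$.
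\end{proof}

\section{Speh representations}

Let $\sigma$ be an irreducible genuine cuspidal representation of $G_r(\A)$, with central character trivial on $\mathbf R_{>0}$. Let $S$ be a finite set of places outside which \S\ref{S:sph} applies and $\sigma_v$ is spherical, with Satake parameter $t_v$. For two families of parameters put
\[
L^S(w,z\times\overline{z'})=\prod_{v\notin S}\prod_{i,j}\big(1-z_{v,i}\overline{z'_{v,j}}\,q_v^{-w}\big)^{-1}.
\]
Let $d$ be the abscissa of convergence of
\begin{equation}\label{F:log}
\log L^S(w,t\times\bar t)=\sum_{v\notin S}\sum_{i\ge1}\frac{|\tr t_v^i|^2}{i\,q_v^{iw}} .
\end{equation}
It is finite because $\sigma$ is unitary. Since $|\det t_v|=1$, Newton's identities bound $\max_{i\le r}|\tr t_v^i|$ from below. Thus $d\ge1/r$.

\subsection{Existence}
Let $M(s)=\bigotimes M_v(s)$ be the intertwining operator on the representation induced from $\sigma\otimes\sigma\nu^s$ on the lower parabolic. On spherical vectors outside $S$ it is given by $L^S(ns,t\times\bar t)/L^S(ns+1,t\times\bar t)$ \cite{Ga2}. A local operator is nonzero wherever it is holomorphic.

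We use the theory of Eisenstein series on coverings from \cite{MW}. In particular, the poles of $M(s)$ with $s>0$ are simple. If the second factor is replaced by a non-isomorphic cuspidal representation, with the same normalization of the central character, there are no such poles \cite[IV.3.11--12]{MW}.

\begin{lm}\label{L:d}
The number $d$ is independent of $S$, and $L^S(w,t\times\bar t)$ has a simple pole at $w=d$. Every $M_v(s)$ is holomorphic at real $s\ge d/n$. In particular $|t_{v,i}|^2<q_v^d$ for $v\notin S$.
\end{lm}

\begin{proof}
Suppose $M_v$ has a pole at a real $s>d/n$. Choose a Hecke character $\chi$ of finite order with $\chi_v=1$ and $\chi^{nr}\ne1$. Then $\sigma\chi\not\simeq\sigma$, as the central characters differ. The partial $L$-functions for $\sigma\otimes\sigma\chi$ converge and are nonzero at $ns$ and $ns+1$, by comparison with \eqref{F:log}. So the global operator for this pair has a pole at $s$, which is impossible.

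If $d$ decreased on enlarging $S$, one of the removed Euler factors would have abscissa $d$. The corresponding $M_v$ would have a pole at $d/n$, contrary to the previous paragraph applied to the larger set.

The continuation of $M(s)$ gives that of $L^S(w,t\times\bar t)$, and Landau's theorem gives a pole at $d$. The pole of $M(s)$ at $d/n$ is simple. So the pole of $L^S$ is simple, and no $M_v$ with $v\in S$ has a pole at $d/n$. Since $S$ may be enlarged, this covers all $v$.
\end{proof}

Let $E(\phi,s_1,\dots,s_k)$ be the Eisenstein series induced from $\sigma\nu^{s_1}\otimes\dots\otimes\sigma\nu^{s_k}$ on the lower parabolic. Let $\Sigma_k$ be the space of values of
\[
\prod_{i<k}(s_{i+1}-s_i-d/n)\cdot E(\phi,s_1,\dots,s_k)
\]
at the point where all these linear factors vanish and $\sum s_i=0$.

\begin{prop}\label{P:Speh}
The space $\Sigma_k$ is nonzero and square-integrable modulo the centre. It has the form $\Sigma_{k,S}\otimes\Sigma_k^S$, where $\Sigma_{k,S}$ is semisimple of finite length and $\Sigma_k^S$ is irreducible and spherical. Its constant term along the lower parabolic of type $(ri,rj)$, $i+j=k$, is nonzero and lies in
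\[
\Sigma_i\nu^{jd/2n}\otimes\Sigma_j\nu^{-id/2n}.
\]
For the upper parabolic the signs of the exponents are reversed. The constant terms along the other maximal parabolics vanish.
\end{prop}

\begin{proof}
The singularities of $E$ are those of its cuspidal constant term $\sum_wM(w,s)\phi$. Factor $M(w,s)$ into operators of rank one. By Lemma \ref{L:d}, its only singularities near our point are simple poles, one for each simple root inverted by $w$. Thus the product above is holomorphic there, and only the longest element $w_0$ contributes to the constant term of its value.

This contribution is a nonzero multiple of the tensor product of the local operators $M_v(w_0)$, normalized outside $S$. They are holomorphic by Lemma \ref{L:d}, and hence nonzero. So $\Sigma_k$ is isomorphic to the tensor product of their images. Langlands' criterion shows that it is square-integrable, and hence semisimple.

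For $v\notin S$, the bound $|t_{v,i}/t_{v,j}|<q_v^d$ shows that the local induced representation is a quotient of a principal series in Langlands order. It is therefore generated by its spherical vector, and its semisimple image is irreducible.

The constant term of $E$ along a maximal parabolic is a sum of Eisenstein series on the Levi subgroup, indexed by shuffles. Only the shuffle that interchanges the two blocks can have all $k-1$ poles. This gives the remaining assertions.
\end{proof}

\subsection{The last generic member}
The next lemma follows the method of \cite[\S II.2]{KP}; see also \cite{FG}.

\begin{lm}\label{L:lg}
Let $v\notin S$ and $m=rk$. Suppose that the $h$-th derivative of $\Sigma_{k,v}$ is nonzero. Then $\Sigma_i$ is globally generic for some $i\le k$ with $ri\ge h$.
\end{lm}

\begin{proof}
Let $Y_j\subset U_m$ be the subgroup formed by the last $j-1$ columns, and let $\varphi_j$ be the $(Y_j,\psi)$-coefficient of $\varphi$. Expansion along the next column writes $\varphi_j$ as a constant term plus a sum of translates of $\varphi_{j+1}$ by rational elements of the mirabolic subgroup $P$. The constant term factors through the $j$-th derivative at $v$.

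By \cite{BZ}, $\Sigma_{k,v}$ has a nonzero $P$-submodule whose derivatives of order less than $h$ vanish. Take a nonzero pure tensor $\varphi$ with its $v$-component there. If $\varphi_h=0$, these expansions show that $\varphi$ vanishes on $P(F_v)G_m(\A^v)$. Then $\varphi=0$ by weak approximation.

So there is a largest $j\ge h$ such that the $(Y_j,\psi)$-coefficient is nonzero on $\Sigma_k$. By maximality, this coefficient is a Whittaker coefficient, on the second block, of the constant term of type $(m-j,j)$. Now apply Proposition \ref{P:Speh}.
\end{proof}

Cusp forms are generic. By (b) and (c) of \S\ref{S:sph}, the Satake parameters of a generic unitary representation are bounded in absolute value by $q_v^{n/2}$. So there is a largest $\ell\ge1$ for which $\Sigma_\ell$ is globally generic. Put
\[
\Theta=\Sigma_\ell,\qquad M=r\ell .
\]
For $k<\ell$, the representation $\Theta_v$ is a subquotient of a product of twists of $\Sigma_{k,v}$ and $\Sigma_{\ell-k,v}$. So $\Sigma_{k,v}$ is generic, and $\Sigma_k$ is globally generic by Lemma \ref{L:lg}.

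\begin{prop}\label{P:ell}
One has $\ell d=n$. For $v\notin S$, the parameter of $\Theta_v$ is a union of segments of length $n$.
\end{prop}

\begin{proof}
Write $\Sigma_{2\ell,v}$ as a product of $\theta(\Delta_i)$ with unlinked segments of lengths $L_i$. By Lemma \ref{L:lg}, its highest derivative has order at most $M$. By Proposition \ref{P:Speh}, its $M$-th derivative maps onto $\Theta_v\nu^{-\ell d/2n}$. Hence $\sum\min(L_i,n)=M$, and the parameter of $\Theta_v\nu^{-\ell d/2n}$ is the union of the $\Delta_i^-$.

As $\Theta_v$ is generic, each $\Delta_i^-$ has length at most $n$, and so at most $\min(L_i,n)$. These lengths add up to $M$. Therefore equality holds for each $i$, which means that $L_i=2n$.

The deleted entries are then $q_v^{-n}$ times the remaining ones. They also form the parameter of $\Theta_v\nu^{\ell d/2n}$. Hence $\ell d=n$.
\end{proof}

Let $\tau_v$ be the multiset of centres of these segments. Comparing power sums of the parameter of $\Theta_v$ gives
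\begin{equation}\label{F:tau}
q_v^{i(n-1)/2}\tr\tau_v^i=q_v^{i(n-d)/2}\,\frac{1-q_v^{-i}}{1-q_v^{-id}}\,\tr t_v^i .
\end{equation}
If the $t_v$ agree up to sign with the parameters of a unitary cuspidal representation of $\GL_r(\A)$, then $d=1$ by \cite{JS}. In that case $\ell=n$ and $\tau=t$.

Put $\mathcal L(s)=L^S(ns-\frac{n-1}2,\tau\times\bar t)$. By \eqref{F:log} and \eqref{F:tau}, the series for
\[
\log\mathcal L(s)-\log L^S(w,t\times\bar t),\qquad w=ns-\tfrac{n-d}2,
\]
converges absolutely for $\re w>d-\min(1,d)$. With Lemma \ref{L:d} this gives the following.

\begin{cor}\label{C:L}
The function $\mathcal L(s)$ has a simple pole at $s=\frac12+\frac1{2\ell}$. It is holomorphic and nonzero to the right of this point.
\end{cor}

\section{Generalized Bump--Hoffstein duality}

\subsection{The two Dirichlet series}
From now on $S$ is so large that some vector of $\Theta$ which is spherical outside $S$ has nonzero Whittaker coefficient at $1$. Then Proposition \ref{P:loc} applies at every $v\notin S$. We use the notation of \S3 for the groups $G_m(\A^S)$. Thus $y=(y_v)$ is a family with almost all members zero, and $N(y)=\prod q_v^{|y_v|}$.

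Fixing a vector of $\Sigma_{k,S}$ in the global Whittaker functional gives a Whittaker functional on $\Sigma_k^S$. Let $\cV_k$ be the space of these functionals, and let $\cV_0=\C$. Since $\Sigma_k^S$ is irreducible, we may identify each functional with its spherical Whittaker function on $G_{rk}(\A^S)$. Local Whittaker spaces are finite-dimensional \cite{KP,Pa}, and so is $\cV_k$. The space $\cV_\ell$ is spanned by the product $W$ of the functions in Proposition \ref{P:loc}.

Let $f$ be a genuine automorphic form on $G_a(\A)$ which is spherical outside $S$. Let $W_f$ be its Whittaker function, restricted to $G_a(\A^S)$. For $A\in\cV_k$ and large $\re s$, define
\[
Z^S(s,f,A)=\sum_y a_{W_f}(y)\overline{a_A(y)}\,N(y)^{-s},\qquad
D^S(s,f,A)=(A\boxplus W_f\nu^s)(1).
\]
The sum is over families of partitions of length at most $\min(a,rk)$, so $Z^S$ is the usual Rankin--Selberg convolution.

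The series $D^S$ is the part outside $S$ of an Eisenstein coefficient. Indeed, consider the Eisenstein series induced from $\Sigma_k\otimes\pi\nu^s$, with $\pi$ automorphic. Only the open cell contributes to its Whittaker function. On $G_{rk+a}(\A^S)$ this function is therefore a finite sum
\begin{equation}\label{F:Eis}
\sum_iJ_i(s)\,(A_i\boxplus W_{f_i}\nu^s),\qquad A_i\in\cV_k,\ f_i\in\pi .
\end{equation}
The $J_i$ are Jacquet integrals over the places in $S$. They are entire: at finite places they stabilize on compact subgroups, and for infinite places see \cite{Wa}.

\subsection{The pole of a convolution}
Let $i<j\le\ell$. By Proposition \ref{P:Speh}, the lower Jacquet module of $\Sigma_j^S$ maps onto a twist of $\Sigma_i^S\otimes\Sigma_{j-i}^S$. By Frobenius reciprocity there is exactly one such map taking the spherical vector to the spherical vector. Composing with the projection of the first factor onto its spherical line gives
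\[
p_i:\Sigma_j^S\longrightarrow\Sigma_{j-i}^S,\qquad
p_i([1,u,h]\xi)=\nu(h)^{ri/2-i/2\ell}\,h\,p_i(\xi).
\]
By uniqueness, $p_i=p_1\circ p_{i-1}$ on $K_{ri}$-fixed vectors.

For $j=\ell$, the continuation in the next proposition is that of \cite{BF} and \cite[\S5]{Gi2}. What we need is the residue.

\begin{prop}\label{P:pole}
Let $j\le\ell$ and $\lambda\in\cV_j$. Let $\pi$ be a cuspidal representation of $G_a(\A)$, $a<rj$, with central character trivial on $\mathbf R_{>0}$. Let $f\in\pi$ be spherical outside $S$. For $K_a$-fixed $\xi\in\Sigma_j^S$, the series
\[
Z(s,\xi)=\ip{\nu^s\cJ_a^\lambda\xi}{W_f}
\]
has meromorphic continuation. It is entire if $\pi\not\simeq\sigma$. If $\pi=\sigma$, it has at most a simple pole at $s=1-\frac{j-1}{2\ell}$. The residue there is $\lambda'(p_1\xi)$, for some $\lambda'\in\cV_{j-1}$ independent of $\xi$.
\end{prop}

\begin{proof}
Put $b=rj-a$ and $e=(j-1)/2\ell<\frac12$. Let $Y^+=Y_b$, as in Lemma \ref{L:lg}. Let $Y^-$ be the group of all $[1,u,h]$ with $h\in U_b$ and the last row of $u$ zero. Let $\mu^\pm(\varphi)$ be the $(Y^\pm,\psi)$-coefficient of $\varphi\in\Sigma_j$ at $1$. Exchange the $(i+1)$-st column of the upper right block with the $i$-th row of the lower left block, for $i=1,\dots,b-1$ in turn \cite[Lemma 7.1]{GRS}. This gives
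\[
\mu^-(\varphi)=\int\mu^+([1,u,1]\varphi)\,du,
\]
the integral being over adelic $u$ with last row zero.

As in \cite[\S2.6]{JPSS} and \cite[\S6]{Ja}, there is $\varphi^+\in\Sigma_j$ such that $\int\mu([1,u,1]\varphi)\,du=\mu(\varphi^+)$ for every continuous $(Y^+,\psi)$-equivariant functional $\mu$. Indeed, writing $\varphi$ as a finite sum of convolutions along the $(i+1)$-st column inserts a Schwartz function of the $i$-th row of $u$. One then integrates out the rows, starting from the last. Consequently, for $g\in G_a(\A)$,
\begin{equation}\label{F:exch}
\mu^+(g\varphi^+)=\nu(g)^{b-1}\mu^-(g\varphi),\qquad \cJ_a\varphi(g)=\nu(g)^{-b/2}W_{\varphi^+}(\diag(g,1)).
\end{equation}
Here $\cJ_a\varphi$ and $W_{\varphi^+}$ are formed with the global Whittaker functional. For $t>0$ let
\[
c(t)=t^{-b/2}\int_{g\in[\GL_a],\ \nu(g)=t}\mu^+(g\varphi^+)\overline{f(g)}\,dg .
\]

Expand $\mu^+$ along column $a+1$. The trivial character gives the upper constant term, and contributes $\alpha t^{-e}$ to $c(t)$ for some $\alpha\in\C$. The other characters contribute a function which decays rapidly as $t\to\infty$, since $\varphi^+$ has uniform moderate growth and $f$ is cuspidal. They form a single $\GL_a(F)$-orbit. Unfolding this orbit and inserting the Fourier expansion of $f$, we get for large $\re s$
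\[
\int_0^\infty\big(c(t)-\alpha t^{-e}\big)t^s\frac{dt}t=I(s):=\int_{U_a(\A)\backslash\GL_a(\A)}\cJ_a\varphi(g)\overline{W_f(g)}\nu(g)^s\,dg,
\]
where $W_f$ for the moment denotes the full Whittaker function.

Next use \eqref{F:exch} and expand $\mu^-$ along the last row of the lower left block. The trivial character contributes $\beta t^{e-1}$, and the rest decays rapidly as $t\to0$. Here $\beta$ is obtained by pairing the lower constant term of $\varphi$ with $f$ on the first block, and taking the Whittaker coefficient on the second. Thus
\[
I(s)=\frac{\beta}{s-1+e}-\frac{\alpha}{s-e}+(\text{an entire function}).
\]
If $\pi\not\simeq\sigma$, then $\alpha=\beta=0$ by Proposition \ref{P:Speh}. If $\pi=\sigma$ and $\varphi=\varphi_S\otimes\xi$, then $\beta=\lambda''(p_1\xi)$, where $\lambda''\in\cV_{j-1}$ depends only on $\varphi_S$ and $f$. Note that $e\neq1-e$.

It remains to remove the places in $S$. By linearity we may assume that $\lambda$ and $f$ come from pure tensors in irreducible summands. At the finite places of $S$ we choose the vectors by (J2). At the infinite places Whittaker functionals are unique, so the vectors there may be varied freely. We obtain $I(s)=I_\infty(s)Z(s,\xi)$, where $I_\infty$ is an archimedean Rankin--Selberg integral for linear groups. It is meromorphic, and can be chosen to have no zero at any given point \cite{Ja}. The proposition follows, with $\lambda'=0$ if $I_\infty$ has a pole at $1-e$.
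\end{proof}

\subsection{The induction}
Let $1\le k<\ell$, and put
\[
R=rk,\qquad c_k=\frac12+\frac k{2\ell},\qquad s_k=\frac12+\frac{2k-1}{2\ell}.
\]
For a $K_R$-fixed vector $\xi\in\Theta^S$ put $E_R\xi=\cP\,\cJ_R\xi$. We call $\xi$ \emph{$R$-finite} if $E_R\xi$ is finite. For example, $E_R\xi_0=\one_0$ by Proposition \ref{P:loc}.

\begin{prop}\label{P:ind}
For each $A\in\cV_k$ there is $\lambda_A\in\cV_{\ell-k}$ such that
\begin{equation}\label{F:ind}
\ip{E_R\xi}{A\nu^{c_k}}=\lambda_A(p_k\xi)\qquad\text{for all $R$-finite }\xi .
\end{equation}
\end{prop}

\begin{proof}
Let $k=1$. Since $A$ is a Hecke eigenfunction,
\[
\ip{\nu^s\cJ_r\xi}{A}=\mathcal L(s)\ip{\nu^sE_r\xi}{A}.
\]
The last pairing is a finite sum. Take residues at $s_1=c_1$, using Corollary \ref{C:L} and Proposition \ref{P:pole}.

Let $k\ge2$ and $R'=R-r$. Let $A'\in\cV_{k-1}$, and let $\lambda=\lambda_{A'}$ be given by induction. Let $\xi$ be $R$-finite. For $g\in G_r(\A^S)$ consider the $K_{R'}$-fixed vector
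\[
\xi^g=\nu(g)^{-(M-r)/2}\int\diag\big(1_{R'},[g,u,1]\big)\xi\,du .
\]
Here $u$ has last row zero and runs over a compact open group. By (J1), this group may be taken to contain the supports of the integrands below. Let $\cC$ be the constant term of type $(R',r)$. Combining the integrations gives $\cJ_{R'}\xi^g=(\cC\cJ_R\xi)(\cdot,g)$, and therefore
\[
E_{R'}\xi^g=(\cP_2^{-1}\cC E_R\xi)(\cdot,g).
\]
The operator $\cP_2^{-1}$ only raises the degree in the second variable. So the right side is finite by Lemma \ref{L:C}(i), and $\xi^g$ is $R'$-finite. By induction and the equivariance of $p_{k-1}$,
\[
\nu(g)^{-(k-1)/2\ell}\,\cJ_r^\lambda(p_{k-1}\xi)(g)=\lambda(p_{k-1}\xi^g)=\ip{(\cP_2^{-1}\cC E_R\xi)(\cdot,g)}{A'\nu^{c_{k-1}}}.
\]
Pair this with $B\nu^{\bar s}$, where $B\in\cV_1$, and use \eqref{F:adj}. For large $\re s$ we get
\begin{equation}\label{F:step}
\ip{\nu^{s-(k-1)/2\ell}\cJ_r^\lambda(p_{k-1}\xi)}{B}=\mathcal L(s)\ip{E_R\xi}{A'\nu^{c_{k-1}}\boxplus B\nu^{\bar s}}.
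\end{equation}
The rearrangement is legitimate. Each value of $\nu(g)$ contributes a finite sum, so \eqref{F:step} is an identity of formal Dirichlet series, and all three series converge.

Apply Proposition \ref{P:pole} with $j=\ell-k+1$. The left side of \eqref{F:step} has at most a simple pole at $s=s_k$, with residue $\lambda'(p_k\xi)$ for some $\lambda'\in\cV_{\ell-k}$. Since $s_k>s_1$, the value $\mathcal L(s_k)$ is finite and nonzero.

Now let $A\in\cV_k$. By induction in stages, $A\nu^{c_k}$ is the residue at $s_k$ of the Whittaker function of an Eisenstein series induced from $\Sigma_{k-1}\nu^{c_{k-1}}\otimes\sigma\nu^s$. By \eqref{F:Eis}, that function is a combination, with entire coefficients, of functions $A'\nu^{c_{k-1}}\boxplus B\nu^s$. Pair it with the finite function $E_R\xi$ and take the residue by means of \eqref{F:step}. This gives \eqref{F:ind}.
\end{proof}

\subsection{The main theorem}

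\begin{thm}\label{T:main}
Let $\sigma$ be a genuine cuspidal representation of $G_r(\A)$. Let $\ell$, $d=n/\ell$ and $\tau$ be as in \S4, let $S$ be as in \S5.1, and let $0\le k<\ell$. There is a conjugate-linear bijection
\[
\cV_k\longrightarrow\cV_{\ell-k},\qquad A\longmapsto A^*,
\]
with the following property. Let $a\ge1$, and let $f$ be any genuine automorphic form on $G_a(\A)$ which is a spherical Hecke eigenform outside $S$, with parameters $z$. Then
\begin{equation}\label{F:main}
Z^S\big(s+\tfrac12,f,A^*\big)=L^S\big(ns+\tfrac{kd+1}2,\;z\times\bar\tau\big)\,D^S(s,f,A).
\end{equation}
\end{thm}

\begin{proof}
For $k=0$ put $A^*=\bar AW$. Then \eqref{F:main} follows on pairing Proposition \ref{P:loc} with $W_f\nu^{s+1/2}$.

Let $k\ge1$, and let $A^*$ be the spherical Whittaker function of $\lambda_A$. Let $\cC$ be the constant term of type $(R,a)$. For a family $y$ of partitions of length at most $a$, let $\xi_y\in\Theta^S$ be the tensor product of the vectors of Lemma \ref{L:vec}. Proposition \ref{P:loc} with $c=R+a$ gives
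\[
E_R\xi_y=\delta_a^{-1/2}(\varpi^y)\,(\cP_2^{-1}\cC\one_0)(\cdot,\varpi^y).
\]
So $\xi_y$ is $R$-finite, by Lemma \ref{L:C}(i).

The map $p_k$ is invariant under the elements $x(u)$. If some $y_v$ has length greater than $M-R$, Lemma \ref{L:vec} therefore gives $p_k\xi_y=0$. Otherwise \eqref{F:short} gives $\lambda_A(p_k\xi_y)=\nu(\varpi^y)^{-k/2\ell}a_{A^*}(y)$. Hence \eqref{F:ind} reads
\begin{equation}\label{F:coef}
\nu(h)^{-k/2\ell}\,(A^*)^{[a]}(h)=\ip{(\cP_2^{-1}\cC\one_0)(\cdot,h)}{A\nu^{c_k}},\qquad h\in G_a(\A^S).
\end{equation}
Together with the central character, this determines $A^*$. It also shows that $A\mapsto A^*$ is conjugate-linear.

Pair \eqref{F:coef} with $W_f\nu^{s+c_k}$ and take complex conjugates. The left side becomes $Z^S(s+\frac12,f,A^*)$. On the right, $\cP_2^{-1}$ contributes $L^S(w,z\times\bar\tau)$ at
\[
w=n(s+c_k)-\tfrac{n-1}2=ns+\tfrac{kd+1}2 .
\]
By \eqref{F:adj}, the remaining factor is $(A\nu^{c_k}\boxplus W_f\nu^{s+c_k})(1)=D^S(s,f,A)$. This proves \eqref{F:main}.

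Suppose $A^*=0$, so that $\lambda_A=0$. Let $x$ be a family of dominant weights, supported on a finite set $T$ of places. By (J2), after translating and averaging, there is a $K_R$-fixed vector $\xi$, spherical outside $T$, with $(\cJ_R\xi)_v=\one_{x_v}$ for $v\in T$. It is $R$-finite. So \eqref{F:ind} gives
\[
\overline{a_A(x)}\prod_{v\in T}\prod_{i,j}\big(1-q_v^{(n-1)/2-nc_k}\tau_{v,j}\overline{z'_{v,i}}\big)=0,
\]
where $z'_v$ is the parameter of $\Sigma_{k,v}$. We have
\[
q_v^{(n-1)/2}|\tau_{v,j}|\le q_v^{(n-d)/2}\max_i|t_{v,i}|,\qquad |z'_{v,j}|\le q_v^{(k-1)d/2}\max_i|t_{v,i}|.
\]
Thus each subtracted term has absolute value at most $q_v^{-d}\max_i|t_{v,i}|^2$, which is less than $1$ by Lemma \ref{L:d}. Hence $A=0$.

So $\cV_k\to\cV_{\ell-k}$ is injective. The same holds with $k$ and $\ell-k$ interchanged. Both spaces are finite-dimensional, so the map is bijective.
\end{proof}

The cases $k=\ell-1$ and $k=1$ give the statements announced in the introduction.

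\begin{cor}
Let $\varphi\in\sigma$ be spherical outside $S$.
\begin{enumerate}
\item[(i)] There is $A\in\cV_{\ell-1}$ such that, for all $f$ as in Theorem \ref{T:main},
\[
Z^S\big(s+\tfrac12,f,W_\varphi\big)=L^S\big(ns+\tfrac{n-d+1}2,z\times\bar\tau\big)\,D^S(s,f,A).
\]
\item[(ii)] If $\ell\ge2$, then $L^S(ns+\frac{d+1}2,z\times\bar\tau)\,D^S(s,f,W_\varphi)$ is the convolution of $f$ with a fixed form in $\Sigma_{\ell-1}$. It is entire if $f$ lies in a cuspidal representation of $G_a(\A)$, $a<(\ell-1)r$, which is not a twist of $\sigma$ by a power of $\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
Only the last assertion is not contained in Theorem \ref{T:main}. It follows from Proposition \ref{P:pole}.
\end{proof}

On squarefree indices the duality is completely explicit.

\begin{cor}\label{C:sqf}
Let $1\le k<\ell$ and $A\in\cV_k$. Let $T$ be a finite set of places outside $S$. Put $y_v=(1,0,\dots,0)$ and $x_v=(0,\dots,0,-1)$ for $v\in T$, and let $y_v,x_v$ be zero elsewhere. Then
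\[
a_{A^*}(y)=\overline{a_A(x)}\prod_{v\in T}\mathbf g_v,
\]
where $\mathbf g_v$ is a Gauss sum for a character of order $n$ of $O_v^\times$, normalized to have absolute value $1$. It does not depend on $\sigma$, $k$ or $A$.
\end{cor}

\begin{proof}
Use \eqref{F:coef} with $a=1$. Since $n\ge2$, the operator $\cP_2^{-1}$ has no effect in degree one. By the proof of Lemma \ref{L:C}, the local function $\cC\one_0(\cdot,\varpi)$ is supported at $x_v$.

The element $[\varpi^{x_v},u,\varpi]$ lies over $U_{R+1}K_{R+1}$ exactly when $u_1,\dots,u_{R-1}\in\varpi O$ and $u_R\in O^\times$. The Iwasawa decomposition in the last two coordinates shows that $\one_0$ then takes the value $\psi(1/\varpi u_R)(u_R,\varpi)_{\tilde n}^{\pm2}$, with a fixed sign. Hence $\cC\one_0(\varpi^{x_v},\varpi)=q^{-R/2}\mathbf g_v$.

The pairing with $A\nu^{c_k}$ multiplies this by $q^{(R-1)/2+c_k}$. The resulting factor $q^{k/2\ell}$ cancels the one on the left of \eqref{F:coef}.
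\end{proof}

\section{Some remarks}

\subsection{Theta functions}
For $r=1$ we have $d=1$ and $\ell=n$, and $\Sigma_k$ is the theta representation of $G_k$. Then \eqref{F:main} is the identity predicted in \cite{BH2}, for the Savin coverings. For $k=n-1$ and $a=1$ it expresses the Eisenstein coefficient through Hecke $L$-series, as in \cite{BBL}. For $n=3$ and $k=1$, Corollary \ref{C:sqf} recovers the fact, due to Patterson \cite{Pat}, that the squarefree coefficients of the cubic theta function are Gauss sums. Corollary \ref{C:sqf} shows that the same mechanism relates the coefficients of every cusp form to those of a residual representation.

\subsection{What is not proved}
We have used the commutativity of the Levi blocks throughout, and we make no claim for the other Brylinski--Deligne coverings of $\GL_r$. The identity \eqref{F:main} concerns the places outside $S$, and we have not described the bijection by local operators at the places in $S$. Finally, the conjectures of \cite{Su3} lead one to expect that $d$ is an integer, so that $\ell$ divides $n$. We have neither proved nor used this.

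\begin{thebibliography}{JPSS}

\bibitem[BBL]{BBL} W. Banks, D. Bump and D. Lieman, \emph{Whittaker--Fourier coefficients of metaplectic Eisenstein series}, Compositio Math. 135 (2003), 153--178.

\bibitem[BM]{BM} D. Barbasch and A. Moy, \emph{Reduction to real infinitesimal character in affine Hecke algebras}, J. Amer. Math. Soc. 6 (1993), 611--635.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem[BrF]{BrF} B. Brubaker and S. Friedberg, \emph{Whittaker coefficients of metaplectic Eisenstein series}, Geom. Funct. Anal. 25 (2015); arXiv:1403.6055.

\bibitem[BF]{BF} D. Bump and S. Friedberg, \emph{Metaplectic generating functions and Shimura integrals}, Proc. Sympos. Pure Math. 66, part 2 (1999), 1--17.

\bibitem[BH1]{BH1} D. Bump and J. Hoffstein, \emph{On Shimura's correspondence}, Duke Math. J. 55 (1987), 661--691.

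\bibitem[BH2]{BH2} D. Bump and J. Hoffstein, \emph{Some conjectured relationships between theta functions and Eisenstein series on the metaplectic group}, Lecture Notes in Math. 1383 (1989), 1--11.

\bibitem[Cai]{Cai} Y. Cai, \emph{Unramified Whittaker functions for certain Brylinski--Deligne covering groups}, Forum Math. 32 (2020).

\bibitem[FG]{FG} S. Friedberg and D. Ginzburg, \emph{On the genericity of Eisenstein series and their residues for covers of $GL_m$}, arXiv:1507.07416.

\bibitem[GG]{GG} W. T. Gan and F. Gao, \emph{The Langlands--Weissman program for Brylinski--Deligne extensions}, Ast\'erisque 398 (2018).

\bibitem[Ga1]{Ga1} F. Gao, \emph{Generalized Bump--Hoffstein conjecture for coverings of the general linear groups}, arXiv:1612.04879.

\bibitem[Ga2]{Ga2} F. Gao, \emph{The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions}, Amer. J. Math. 140 (2018).

\bibitem[GWZ]{GWZ} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of GL-covers of Kazhdan--Patterson or Savin types}, arXiv:2604.01585.

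\bibitem[Gi1]{Gi1} D. Ginzburg, \emph{Generating functions on covering groups}, Compositio Math. 154 (2018); arXiv:1603.05784.

\bibitem[Gi2]{Gi2} D. Ginzburg, \emph{Tensor product $L$-functions on metaplectic covering groups of $GL_r$}, arXiv:1908.07720.

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[Ja]{Ja} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Contemp. Math. 489 (2009), 57--172.

\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[Ka]{Ka} E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: coverings of the symplectic group}, arXiv:1902.00880.

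\bibitem[KP]{KP} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984), 35--142.

\bibitem[Mc]{Mc} P. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, Progr. Math. 300 (2012), 299--327.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Pa]{Pa} S. P. Patel, \emph{A theorem of M\oe glin and Waldspurger for covering groups}, Pacific J. Math. 273 (2015).

\bibitem[Pat]{Pat} S. J. Patterson, \emph{A cubic analogue of the theta series}, J. Reine Angew. Math. 296 (1977), 125--161.

\bibitem[Sa]{Sa} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. 566 (2004), 111--134.

\bibitem[Su1]{Su1} T. Suzuki, \emph{Rankin--Selberg convolutions of generalized theta series}, J. Reine Angew. Math. 414 (1991), 149--205.

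\bibitem[Su2]{Su2} T. Suzuki, \emph{Metaplectic Eisenstein series and the Bump--Hoffstein conjecture}, Duke Math. J. 90 (1997), 577--630.

\bibitem[Su3]{Su3} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. 120 (1998), 723--755.

\bibitem[Ta]{Ta} M. Tadi\'c, \emph{Spherical unitary dual of general linear group over non-Archimedean local field}, Ann. Inst. Fourier 36 (1986), 47--55.

\bibitem[Wa]{Wa} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992, Chapter 15.

\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}
\end{document}
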